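\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\rg}{\mathsf{RG}}
\newcommand{\sg}{\mathsf{SG}}
\newcommand{\cg}{\mathsf{CG}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimally Robust Gittins for Stochastic Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic scheduling policy usually has to work from predicted distributions that are slightly wrong. For minimizing expected total completion time on one preemptive machine, Moseley, Newman, Pruhs, and Zhou showed that their Robust Gittins policy is an $\alpha^6$-approximation when the predicted and true distributions are $\alpha$-close and $\alpha$ is known. They asked whether $\alpha$ needs to be known. Writing $\alpha=1+\eps$, we prove the following.
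\begin{itemize}
\item Robust Gittins has ratio at most $\alpha^5-(\alpha^2-1)/4=1+\frac92\eps+O(\eps^2)$, and the coefficient $\frac92$ is exact. A simple randomized variant has ratio $1+\frac{33}{8}\eps+O(\eps^2)$.
\item We characterize the optimal asymptotic ratio $\rho(\alpha)$ for every $\alpha$. No policy beats it, even knowing $\alpha$, and $\rho(1+\eps)\ge 1+(\frac72-o(1))\eps$. For each $\delta>0$, one policy that \emph{does not know $\alpha$} has ratio $\rho(\alpha)+\delta$ for all $\alpha$ at once, up to an additive term of $O_\delta(1)$ times the expected makespan.
\item Without an additive term, no policy that is ignorant of $\alpha$ has a ratio tending to $1$ as the error vanishes.
\end{itemize}
\end{abstract}

\section{Introduction}

The distributions given to a stochastic scheduler are estimates, so it matters how much is lost when they are inaccurate. Moseley, Newman, Pruhs, and Zhou \cite{MNPZ} studied this question for the following problem.

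\begin{quote}
{\bf Scheduling Problem Definition:} There are $n$ jobs, all available at time $0$, with independent sizes $P_j\ge0$. One machine processes them preemptively, and a size is learned only when the job completes. The true tail of job $j$ is $S_j(x)=\pr(P_j>x)$, but the policy is given only a predicted tail $\hat S_j$. The objective is to minimize $\E[\sum_j C_j]$, where $C_j$ is the completion time of job $j$.
\end{quote}

As in \cite{MNPZ}, all distributions have finite support, and a job of size $0$ completes at time $0$. We use the name of a policy for its expected cost as well. We write $\opt$ for the least expected cost of a nonanticipatory policy that knows the true tails, and $M=\sum_j\E[P_j]$ for the expected makespan.

\begin{definition}[\cite{MNPZ}]
For $\alpha\ge1$, tails $S$ and $\hat S$ are \emph{$\alpha$-close} if $\frac1\alpha\hat S(\alpha x)\le S(x)\le\alpha\hat S(x/\alpha)$ for all $x\ge0$. An instance is $\alpha$-close if $S_j$ and $\hat S_j$ are $\alpha$-close for every $j$.
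\end{definition}

This relation is symmetric, and it is preserved when $\alpha$ increases. The Gittins policy is optimal for exact predictions, but it can lose a factor $\Omega(n)$ for any $\alpha>1$ \cite{MNPZ}. The Robust Gittins policy $\rg$ stretches each of its quanta by the factor $\alpha$. The main theorem of \cite{MNPZ} is that $\rg\le\alpha^6\cdot\opt$, and we know of no better bound. Round Robin has ratio $2$ without any predictions \cite{MPT}, so the case of most interest is $\alpha=1+\eps$ with $\eps$ small.

Our first result improves this theorem under the same hypotheses. It also covers a new policy, Shuffled Gittins ($\sg$), which runs quanta of similar rank in random order.

\begin{restatable}{theorem}{thmknown}\label{thm:known}
On every $\alpha$-close instance, the policies $\rg$ and $\sg$ with parameter $\alpha$ satisfy
\begin{align*}
\rg&\le\Big(\alpha^5-\frac{\alpha^2-1}{4}\Big)\cdot\opt,\\
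\sg&\le\Big(\alpha^4\Big(1+\frac{\alpha^2-1}{16}+\frac{\alpha^4-1}{8}\Big)-\frac{\alpha^2-1}{4}\Big)\cdot\opt .
\end{align*}
For $\alpha=1+\eps$ these factors are $1+\frac92\eps+O(\eps^2)$ and $1+\frac{33}{8}\eps+O(\eps^2)$, respectively.
\end{restatable}

To say how far one can go, we define a function $\rho(\alpha)\in[1,2]$ in Section~\ref{sec:rho}. Informally, it is the largest factor that a scheduler gains by learning each job's own distribution, when it already knows the average distribution of the jobs with the same prediction.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
\begin{enumerate}
\item[(i)] Fix $\alpha\ge1$. Suppose that a policy, which may be randomized and may know $\alpha$, satisfies $\alg\le\gamma\cdot\opt+C\cdot M$ on all $\alpha$-close instances, for constants $\gamma$ and $C$. Then $\gamma\ge\rho(\alpha)$.
\item[(ii)] As $\eps\to0$, we have $\rho(1+\eps)\ge1+(\frac72-o(1))\eps$.
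\item[(iii)] As $\eps\to 0$, the worst-case ratio of $\rg$ on $(1+\eps)$-close instances is at least $1+(\frac92-o(1))\eps$.
\end{enumerate}
\end{restatable}

So our analysis of $\rg$ is tight to first order, and $\sg$ has a strictly better worst case than $\rg$ for small errors.

Both policies need $\alpha$ as input. The first open question in \cite{MNPZ} is whether this can be avoided. For purely multiplicative guarantees it cannot.

\begin{restatable}{theorem}{thmblind}\label{thm:blind}
Let $0<\delta\le1/96$. If a randomized policy is not given $\alpha$ and has ratio at most $1+\delta$ on exact predictions, then it has ratio at least $52/51$ on some $(1+48\delta)$-close instance.
\end{restatable}

The hard instance has only two jobs. Our main result is that once an additive term of the order of the makespan is allowed, knowing $\alpha$ is of no help. We call the policy that shows this Calibrated Gittins.

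\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every $\delta>0$ there are a constant $C_\delta$ and a randomized policy $\cg$, whose only input is the predictions, such that for every $\alpha\ge1$ and every $\alpha$-close instance,
\[\cg\le(\rho(\alpha)+\delta)\cdot\opt+C_\delta\cdot M .\]
For arbitrary predictions, $\cg\le(2+\delta)\cdot\opt+C_\delta\cdot M$.
\end{restatable}

The constant $C_\delta$ does not depend on $n$, on $\alpha$, or on the distributions. For $n$ jobs of comparable size, $\opt$ has order $nM$, so the additive term is of lower order. By Theorem~\ref{thm:lower}(i), the ratio in Theorem~\ref{thm:main} is optimal up to $\delta$ for every $\alpha$. Theorems~\ref{thm:known} and~\ref{thm:lower} locate the optimal ratio:
\[1+(3.5-o(1))\,\eps\ \le\ \rho(1+\eps)\ \le\ 1+(4.125+o(1))\,\eps .\]
We do not have a closed form for $\rho$. Also, our $C_\delta$ is enormous, so $\cg$ is not a practical policy, whereas $\sg$ is as easy to run as $\rg$.

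The proofs rest on the fact that the optimal cost of two jobs is an inner product. For Theorem~\ref{thm:known} we treat errors in probabilities by Cauchy--Schwarz, and errors in sizes by observing that an early completion helps the policy too. For Theorem~\ref{thm:main} we work through the size scales in order. At each scale we reduce the predictions to boundedly many classes, and we use a constant-size sample to choose how to schedule the classes.

\subsection{Related Work}

The optimality of the Gittins policy for this problem goes back to \cite{Konheim,Sevcik,Weiss}. Like \cite{MNPZ}, we use the formulation by quanta from Megow and Vredeveld \cite{MV}, and Lemma~\ref{lem:basic}(a) regroups their cost formula. Our prices and the function $V$ below correspond to Weber's prevailing charges \cite{Weber} and to the Gittins game of \cite{SGH}. The decomposition into pairwise delays, and the use of nearly exponential sizes to force ratio $2$, come from Motwani, Phillips, and Torng \cite{MPT}.

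\paragraph{Scheduling with Predicted Sizes:} Ayalon and Cohen \cite{AC} proved that Smith's rule on one machine has ratio exactly $\sqrt b$ when deterministic processing times are known within a factor $b$. Their proof reduces to jobs at the two ends of the error interval. Lemma~\ref{lem:vertical} contains a counterpart for quanta, which the optimal policy may cut at different places. Randomly shifted geometric grids are a standard device for completion time objectives \cite{CPSSSW}. Benomar and Perchet \cite{BP} found a tradeoff between consistency and smoothness for partial predictions, in the same spirit as Theorem~\ref{thm:blind}.

Choosing a schedule by sampling pairs of jobs is an idea of Eli\'a\v{s}, Kaplan, Mansour, and Moran \cite{EKMM}. Benomar, Cosson, Lindermayr, and Schl\"oter \cite{BCLS} extended it to any $g$ algorithms with computable pairwise delays, with additive loss $O(n^{5/3}(\log g)^{1/3}\max_jP_j)$. We apply their sampling step once per scale, which makes the additive loss linear in $M$. The other new ingredient is a bounded family of candidates that attains $\rho(\alpha)$. Treating a group of different jobs as draws from their average follows Robbins's compound decision principle \cite{Robbins}.

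\paragraph{The M/G/1 Queue:} Scully, Grosof, and Mitzenmacher \cite{SGM} studied noisy size estimates in this queue. Ramakrishna, Harlev, and Scully \cite{RHS} and Gast, Gaujal, and Obrecht \cite{GGO} build Gittins policies from samples of a single size distribution. In our setting each job may have its own distribution, and the policy pays for its samples.

\section{Gittins Preliminaries}\label{sec:prelim}

A \emph{tail} is a nonincreasing, right-continuous function $S:[0,\infty)\to[0,\infty)$ that takes finitely many values and is eventually $0$. It is a \emph{probability tail} if $S(0)\le1$. Let $I_S(x)=\int_0^xS$.

The \emph{age} of a job is the service it has received. The \emph{delay} of two jobs is the sum of their ages when the first of them completes. In any schedule without idle time,
\begin{equation}\label{eq:delay}
\sum_jC_j=\sum_jP_j+\sum_{j<k}(\text{delay of $j$ and $k$}).
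\end{equation}

A \emph{plan} $\pi$ is a finite list of instructions ``run job $j$ until it has age $x$ or completes,'' long enough to finish the jobs under consideration. The delay $d_\pi(P_j,P_k)$ of two jobs depends only on their sizes and their own instructions. It is nondecreasing in both sizes and is at least their minimum.

For independent sizes with tails $S$ and $T$, let $D_\pi(S,T)$ be the expected delay. An instruction that takes the first job from $x$ to $x'$, after the plan has taken the second to $y$, contributes $T(y)\int_x^{x'}S$. Instructions for the second job contribute symmetrically. This formula defines $D_\pi$ for all tails, and it is monotone and bilinear. Put
\[\ip ST=\inf_\pi D_\pi(S,T).\]

An age interval $[y,x)$ has \emph{mass} $S(y)-S(x)$ and \emph{work} $\int_y^xS$. Its \emph{price} is work divided by mass, the reciprocal of the rank in \cite{MNPZ}. The \emph{quanta} of $S$ are obtained by starting at age $0$ and repeatedly taking an interval of least price, until $S$ vanishes. Their prices $r_i$ are nondecreasing, and
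\begin{equation}\label{eq:prefix}
\text{every prefix of quantum $i$ has work at least $r_i$ times its mass.}
\end{equation}
A \emph{Gittins plan} runs the quanta of all jobs in nondecreasing order of price, keeping the quanta of each job in their own order.

\begin{theorem}[\cite{Konheim,Sevcik,Weiss}; see \cite{MV}]\label{thm:gittins}
For independent job sizes with known probability tails, every Gittins plan minimizes the expected total completion time among nonanticipatory policies.
\end{theorem}

Let $\mu_S$ be the measure that places the mass of each quantum of $S$ at its price. For finitely supported measures on $(0,\infty)$, define
\[\ip\mu\nu=\iint\min(r,s)\,d\mu(r)\,d\nu(s)=\int_0^\infty\mu\big((t,\infty)\big)\,\nu\big((t,\infty)\big)\,dt,\qquad V_\mu(s)=\int\min(r,s)\,d\mu(r).\]
The second expression for $\ip\mu\nu$ shows that it is an inner product. We write $\|\mu\|^2=\ip\mu\mu$.

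\begin{lemma}\label{lem:basic}
Let $S$ and $T$ be tails, and let $s>0$.
\begin{enumerate}
\item[(a)] Every Gittins plan attains $\ip ST$, and $\ip ST=\ip{\mu_S}{\mu_T}$. Moreover $\opt=M+\sum_{j<k}\ip{S_j}{S_k}$.
\item[(b)] $\int ST\le\ip ST\le2\int ST$.
\item[(c)] $V_{\mu_S}(s)\ge\min_x\,(I_S(x)+sS(x))$.
\item[(d)] If $\lambda\ge0$ and $I_S(x)+sS(x)\ge\lambda s$ for all $x$, then $\ip SS\ge\lambda^2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying a tail by a positive constant changes neither its quanta nor their prices. So in (a) and (b) we may assume that $S,T$ are probability tails, of independent sizes $P,P'$.

(a) The first assertion is Theorem~\ref{thm:gittins} for two jobs. In a Gittins plan, two quanta of different jobs, with masses $w,w'$ and prices $r,r'$, contribute the work of the earlier one times the mass of the later one. This is $ww'\min(r,r')$. The formula for $\opt$ follows from \eqref{eq:delay}, because a Gittins plan restricts to a Gittins plan on each pair.

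(b) We have $\int ST=\E\min(P,P')$. Every delay is at least $\min(P,P')$. Alternating in steps of length $\tau$ gives delay at most $2\min(P,P')+\tau$, and we let $\tau\to0$.

(c) Take $x$ to be the end of the last quantum of price at most $s$, or $0$ if there is none. Then $I_S(x)+sS(x)=V_{\mu_S}(s)$.

(d) Let $e_s$ be the unit mass at $s$. By (c), $\ip{\mu_S}{e_s}\ge\lambda s$. Since $\|e_s\|^2=s$, Cauchy--Schwarz gives the claim.
\end{proof}

\section{The Optimal Ratio}\label{sec:rho}

This section defines $\rho$ and records the properties that we need later.

\begin{definition}
An \emph{$\alpha$-ensemble} is a finite list of probability tails $S_j$ with weights $\lambda_j>0$, partitioned into classes. Each class has a probability tail, its \emph{center}, that is $\alpha$-close to all of its members. Let $\bar S_j$ be the weighted average of the tails in the class of $j$, and put $\Phi(S)=\sum_{j,k}\lambda_j\lambda_k\ip{S_j}{S_k}$. Define $\Phi(\bar S)$ in the same way, and let
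\[\rho(\alpha)=\sup\frac{\Phi(\bar S)}{\Phi(S)},\]
where the supremum is over all $\alpha$-ensembles whose tails are not all zero.
\end{definition}

\begin{lemma}\label{lem:rho}
The function $\rho$ is nondecreasing, $\rho(1)=1$, and $\rho\le2$. For every integer $k\ge2$, we have $\rho(k)\ge2-3/k$.
\end{lemma}

\begin{proof}
The first two statements are immediate. Since $\sum_j\lambda_j\bar S_j=\sum_j\lambda_jS_j$, Lemma~\ref{lem:basic}(b) gives $\Phi(\bar S)\le2\int(\sum_j\lambda_jS_j)^2\le2\Phi(S)$.

For the last statement, take one class consisting of the deterministic sizes $1,\dots,k^2$. Its center is the deterministic size $k$. Choose weights summing to $1$ so that $\bar S(x)=(1-1/k)^{\lfloor x\rfloor}$ for $x<k^2$. Then $\Phi(S)=\int\bar S^2\le k^2/(2k-1)$.

The function $I_{\bar S}+k\bar S$ equals $k$ at each integer below $k^2$ and increases between integers. From $k^2$ onward it is at least $k(1-e^{-k})$. By Lemma~\ref{lem:basic}(d), $\rho(k)\ge(2-1/k)(1-e^{-k})^2\ge2-3/k$.
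\end{proof}

\section{Robustness to Distributional Errors has Limits}\label{sec:lower}

We now prove the two negative results, beginning with the one that allows the policy to know $\alpha$.

\thmlower*

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Fix an $\alpha$-ensemble, with weights normalized to sum to $1$. Generate $n$ jobs independently. For each, draw an index $j$ with probability $\lambda_j$, use $S_j$ as the true tail, and report the center of its class. Every resulting instance is $\alpha$-close. Averaged over instances, $M$ is $O(n)$ and $\opt$ is $\binom n2\Phi(S)+O(n)$.

Conditioned on the classes of the jobs, the policy's input is fixed, and the sizes are independent with the averaged tails. By Lemma~\ref{lem:basic}(a), the policy's average cost is therefore at least $\binom n2\Phi(\bar S)$. Letting $n\to\infty$ gives $\Phi(\bar S)\le\gamma\Phi(S)$.
\end{proof}

\subsection{Small Errors: Proof of Theorem~\ref{thm:lower}(ii) and (iii)}

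One construction gives both bounds. The predicted distribution is nearly exponential, so all reasonable plans nearly tie. Half of the jobs are slightly shorter than the others. In addition, each job has a sparse set of ages at which it is especially cheap to preempt, and the predictions do not reveal these ages.

Let $\alpha=1+\eps$ and $\xi=1-\alpha^{-2}=2\eps+O(\eps^2)$. We fix an integer $K\ge2$, let $\eps\to0$, and then let $K\to\infty$. In this subsection $o(1)$ refers to this iterated limit, uniformly over all indices and types.

\paragraph{The predictions.} Let $\ell=K^3$. Put $u_i=(1-K^{-2})^i$ for $0\le i<\ell$, and $u_\ell=0$. Define
\[w_i=u_i-u_{i+1},\qquad \Delta_i=w_i/u_i,\qquad z_i=\sum_{l<i}\Delta_l .\]
Thus $(z_i,u_i)$ discretizes $e^{-z}$ on $[0,K]$ with mesh $K^{-2}$, followed by one step of length $1$ and mass $O(e^{-K})$.

Each job has a \emph{type} $(\varphi,q)\in\{0,1\}\times[K]$. Set $x_0=0$ and $x_{i+1}=x_i+\Delta_i(1+\zeta_i)$, where
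\[\zeta_i=\tfrac12\xi(1+z_{i+1})\ \text{ for (ii)},\qquad\quad\zeta_i=\xi^2(i+\varphi\ell)\ \text{ for (iii)}.\]
In both cases $\zeta_i=t\xi(1+z_{i+1})+O_K(\xi^2)$, with $t=\frac12$ for (ii) and $t=0$ for (iii).

Let $U=u_i$ on $[x_i,x_{i+1})$ and $U=0$ from $x_\ell$ onward. The prediction is $\hat S(x)=U(\alpha x)/\alpha$. A tail $S$ is $\alpha$-close to $\hat S$ exactly when
\begin{equation}\label{eq:band}
(1-\xi)\,U\big(x/(1-\xi)\big)\le S(x)\le U(x)\qquad\text{for all }x.
\end{equation}

\paragraph{The true tails.} For type $(\varphi,q)$, call an index $i$ \emph{marked} if $1\le i<\ell$ and $i\equiv q\pmod K$. Let $x_i'=(1-\xi)x_i$ if $\varphi=1$ or $i$ is marked, and let $x_i'=x_i$ otherwise. On $[x'_i,x'_{i+1})$ the true tail $S$ is defined as follows.
\begin{itemize}
\item If $i$ is marked, $S=(1-\xi)u_i$.
\item If $i$ is unmarked and $\varphi=0$, $S=u_i$.
\item If $i$ is unmarked and $\varphi=1$, $S=u_i$ before age $x_i+\Delta_i/K$, and $S=(1-\xi)u_i$ from that age onward.
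\end{itemize}
From $x_\ell'$ onward, $S=0$. For small $\xi$ this is a tail with $S(0)=1$. It satisfies \eqref{eq:band}, because $(1-\xi)x_i\le x_i'\le x_i$ and its values on $[x'_i,x'_{i+1})$ lie in $[(1-\xi)u_i,u_i]$.

Define $\Gamma$ by $I_S+S=1-\xi\Gamma$, so that $\Gamma(0)=0$. Let $H(z)=\int_0^z(1+y)e^{-y}dy$. We will use
\[H(\infty)=2,\qquad\int_0^\infty H(z)e^{-z}dz=\int_0^\infty(1+z)e^{-2z}dz=\tfrac34 .\]

\begin{claim}\label{clm:gamma}
Up to $o(1)$, we have $\Gamma(x_i)=(\varphi-t)H(z_i)$ for unmarked $i$. For marked $i$, again up to $o(1)$,
\[\Gamma(x_i)=(\varphi-t)H(z_i)+e^{-z_i},\qquad\Gamma(x_i')=(\varphi-t)H(z_i)+(1+z_i)e^{-z_i}.\]
\end{claim}

\begin{proof}
Let $H_i=\sum_{l<i}w_l(1+z_{l+1})$, which is $H(z_i)+o(1)$. Then $I_U(x_i)=1-u_i+t\xi H_i+O_K(\xi^2)$.

Next consider $\int_0^{x_i}(U-S)$, up to $O_K(\xi^2)$. Lowering step $l$ by the factor $1-\xi$ contributes $\xi w_l$. Moving the drop at $x_{l+1}$ to $(1-\xi)x_{l+1}$ contributes $\xi w_lz_{l+1}$. For $\varphi=1$, every drop is moved, and every step is lowered on all but at most a $1/K$ fraction of its length. For $\varphi=0$, only every $K$th step and drop is affected. So the integral is $\xi(\varphi H_i+o(1))$.

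Finally, $S(x_i)=u_i$ for unmarked $i$. For marked $i$, the tail equals $(1-\xi)u_i$ on $[x_i',x_i]$, an interval of length $\xi z_i+O_K(\xi^2)$.
\end{proof}

Consider a two-job plan that takes both jobs to $x_\ell$ and stops them only at ages covered by Claim~\ref{clm:gamma}. Give a job stopped at $x_i$ or $x_i'$ the value $u=u_i$. Define the \emph{gain} of the plan to be $(1-D_\pi)/\xi$.

\begin{claim}\label{clm:gain}
Up to $o(1)$, the gain is the sum, over instructions, of the waiting job's $\Gamma$ times the decrease in the running job's $u$.
\end{claim}

\begin{proof}
Write $\partial$ for the increment during an instruction. We have $D_\pi=\sum S_{\rm wait}\,\partial I_{\rm run}$ and $\partial I=-\partial S-\xi\,\partial\Gamma$. The sum $-\sum S_{\rm wait}\,\partial S_{\rm run}$ telescopes to $1$, and $S_{\rm wait}=u_{\rm wait}+O(\xi)$. So the gain is $\sum u_{\rm wait}\,\partial\Gamma_{\rm run}+O_K(\xi)$. Now sum by parts, using that $u_1\Gamma_2+u_2\Gamma_1$ vanishes at both ends of the plan.
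\end{proof}

\paragraph{The optimal policy.} For two jobs with the same $\varphi$, alternately advance each to its next marked age $x_i'$, and finally to $x_\ell$. Their values of $z$ stay within $O(1/K)$ of each other, except on moves of total mass $o(1)$. By the two claims, the gain is, up to $o(1)$,
\[2\int_0^\infty\big((\varphi-t)H(z)+(1+z)e^{-z}\big)e^{-z}dz=\tfrac32(\varphi-t)+\tfrac32 .\]
For two jobs with different $\varphi$, take the job with $\varphi=0$ to its first marked age $x_i'$, run the other job to the end, and then finish the first. The gain is $1+2(1-t)+o(1)$. Averaging over two independent uniform types gives
\begin{equation}\label{eq:optgain}
\E\ip S{S'}\le1-\big(\tfrac{21}8-\tfrac74t-o(1)\big)\xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Here $t=\frac12$ and all types have the same prediction. Put the $2K$ types in one class, with equal weights summing to $1$. By \eqref{eq:optgain}, $\Phi(S)\le1-(\frac74-o(1))\xi$.

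The function $G=I_{\bar S}+\bar S$ is minimized at $0$ or at a jump of $\bar S$. There are three kinds of jump.
\begin{itemize}
\item At $x_i$, we have $G=1-o(1)\xi$ by Claim~\ref{clm:gamma}. Indeed, $\varphi-\frac12$ averages to zero, and $i$ is marked for at most a $1/K$ fraction of the types.
\item At $(1-\xi)x_i$ with $i\ge1$, at least a quarter of the types have not yet dropped. So $G$ tends to at least $1+w_{i-1}/4$ as $\xi\to0$.
\item At $x_i+\Delta_i/K$, $G$ tends to $1+w_i/K$ as $\xi\to0$.
\end{itemize}
Hence $G\ge1-o(1)\xi$ everywhere, and Lemma~\ref{lem:basic}(d) gives $\Phi(\bar S)\ge1-o(1)\xi$. Therefore $\rho(\alpha)\ge1+(\frac74-o(1))\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Here $t=0$. Take equally many jobs of each type, and let their number tend to infinity, so that the pairwise delays dominate \eqref{eq:delay}.

The policy $\rg$ is a Gittins plan for the tails $U$ (see Section~\ref{sec:sgdef}). Step $i$ has price $1+\xi^2(i+\varphi\ell)$, so each step is a quantum. Thus $\rg$ first advances the jobs with $\varphi=0$ in rounds through the ages $x_i$, and then does the same for the jobs with $\varphi=1$.

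In Claim~\ref{clm:gain}, the moves during which the waiting job is at a marked index have total mass $o(1)$. So the gain is $\frac32+o(1)$ for two jobs with $\varphi=1$, and it is $o(1)$ for every other pair. The average delay of $\rg$ is therefore $1-(\frac38+o(1))\xi$. Comparing with \eqref{eq:optgain} gives ratio at least $1+(\frac94-o(1))\xi$.
\end{proof}

\subsection{Unknown Errors: Proof of Theorem~\ref{thm:blind}}

\thmblind*

\begin{proof}
Let $\alpha=1+48\delta\le3/2$. Job 1 has size $\beta$ or $9$, each with probability $1/2$, and job 2 has size $4$. The prediction uses $\beta=1$, and the truth is $\beta=1$ or $\beta=\alpha$. Both instances are $\alpha$-close.

Fix the policy's random choices. Let $y$ be the age of job 1 at the first completion when job 1 has size $9$. The distribution of $y$ is the same in both instances. If $y<\beta$, the delay is at least $4$ whichever size job 1 has. If $y\ge\beta$, the expected delay is at least $\frac12(\beta+\min(4+y,9))$.

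The optimal expected delay is therefore $2+\beta$, obtained by running job 1 to age $\beta$ and then running job 2. So $\opt=(21+3\beta)/2$.

When $\beta=1$, the policy exceeds $\opt=12$ by at least $\frac{\alpha-1}2\pr(y\ge\alpha)$. The hypothesis then gives $\pr(y\ge\alpha)\le1/2$. When $\beta=\alpha$, the policy exceeds $\opt\le51/4$ by at least $(2-\alpha)\pr(y<\alpha)\ge1/4$.
\end{proof}

\section{Shuffling Makes Robust Gittins More Robust}\label{sec:known}

We turn to the upper bounds for known $\alpha$. Both policies are Gittins plans when $\alpha=1$, so we assume $\alpha>1$.

\thmknown*

\subsection{Definition of the Shuffled Gittins Algorithm}\label{sec:sgdef}

Let $b=\alpha^2$ and $U_j(x)=\alpha\hat S_j(x/\alpha)$. Closeness says that
\begin{equation}\label{eq:envelope}
S_j(x)\le U_j(x)\le b\,S_j(x/b).
\end{equation}
The quanta of $U_j$ are those of $\hat S_j$ stretched by $\alpha$, and all prices are multiplied by $\alpha$. So the policy $\rg$ of \cite{MNPZ} is a Gittins plan for the tails $U_j$. Our policy uses the same quanta in a perturbed order.

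\begin{algorithm}[Shuffled Gittins ($\sg$)]
Draw $\theta$ uniformly from $[0,1)$, and independently draw a uniformly random order $\sigma$ of the jobs. Put each quantum of each $U_j$ in bucket $\lfloor\theta+\log_br\rfloor$, where $r$ is its price. Process the buckets in increasing order. Within a bucket, take the jobs in the order $\sigma$, and run the quanta of each job in their own order.
\end{algorithm}

Two quanta of different jobs, with prices $r$ and $r'$, share a bucket with probability $(1-|\log_b(r/r')|)^+$. Hence
\begin{equation}\label{eq:order}
\pr(\text{the quantum of price $r$ runs first})=\tfrac12\big(1-\log_b(r/r')\big),\quad\text{clipped to }[0,1].
\end{equation}

\subsection{Analysis: Proof of Theorem~\ref{thm:known}}

Let $\alg$ be either policy, and put
\[\kappa=\sqrt b\ \text{ for }\rg,\qquad\quad\kappa=1+\frac{b-1}{16}+\frac{b^2-1}{8}\ \text{ for }\sg .\]
We must show that $\alg\le(\kappa b^2-\frac{b-1}4)\opt$. We write $\alg(T)$ and $\opt(T)$ for the costs when the true tails are $T_j$, with the predictions unchanged. The main lemma treats errors in probabilities alone.

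\begin{lemma}\label{lem:vertical}
If the probability tails $T_j$ satisfy $T_j\le U_j\le bT_j$, then $\alg(T)\le\kappa b\cdot\opt(T)$.
\end{lemma}

Errors in sizes are handled by a simple observation about plans. Write $\mathrm{cost}_\pi(p)$ for the total completion time of $\pi$ on the size vector $p$.

\begin{lemma}\label{lem:shorten}
Let $p\le p'$ coordinatewise. Number the jobs $N_j=n,n-1,\dots,1$ in their order of completion under $\pi$ on $p'$, breaking ties arbitrarily. Then $\mathrm{cost}_\pi(p)\le\mathrm{cost}_\pi(p')-\sum_j(p_j'-p_j)N_j$.
\end{lemma}

\begin{proof}
Suppose that on $p'$ job $j$ completes before job $k$, which then has age $y$. Their delay is $p_j'+y$. On $p$, one of the two has completed by the time the plan takes $j$ to age $p_j$, so their delay is at most $p_j+y$. Sum over pairs and use \eqref{eq:delay}.
\end{proof}

We first deduce the theorem from these lemmas.

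\begin{proof}[Proof of Theorem~\ref{thm:known}]
Let $T_j(x)=\min(U_j(x),S_j(x/b))$. By \eqref{eq:envelope}, $T_j\le U_j\le bT_j$ and $S_j(x)\le T_j(x)\le S_j(x/b)$. Coupling by quantiles, independently for different jobs, gives sizes $P_j'$ with tails $T_j$ such that $P_j\le P_j'\le bP_j$.

For each outcome of its random choices, $\alg$ is a plan. Lemma~\ref{lem:shorten} gives a random permutation $N$ of $[n]$ with
\[\alg\le\alg(T)-\E\sum_j(P_j'-P_j)N_j .\]
Now take a Gittins plan for the true tails and stretch it by $b$. Its expected cost on the sizes $bP_j$ is $b\cdot\opt$. Lemma~\ref{lem:shorten} gives a random permutation $N^*$ with
\[\opt(T)\le b\cdot\opt-\E\sum_j(bP_j-P_j')N_j^* .\]
Combining these with Lemma~\ref{lem:vertical} and $\kappa b\ge1$, we get
\[\alg\le\kappa b^2\cdot\opt-(b-1)\,\E\sum_jP_j\min(N_j,N_j^*).\]

For each $m$, at most $2m$ jobs have $\min(N_j,N_j^*)\le m$. So the $i$th smallest of these minima is at least $i/2$. If $P_{(1)}\ge\dots\ge P_{(n)}$ are the sorted sizes, the rearrangement inequality gives
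\[\sum_jP_j\min(N_j,N_j^*)\ge\frac12\sum_i iP_{(i)}=\frac12\Big(\sum_jP_j+\sum_{j<k}\min(P_j,P_k)\Big).\]
By Lemma~\ref{lem:basic}(a) and (b), the right side has expectation at least $\opt/4$.
\end{proof}

It remains to prove the main lemma.

\begin{proof}[Proof of Lemma~\ref{lem:vertical}]
Consider a quantum of $U_j$ with mass $w$ and price $r$. Let $v$ be the integral of $T_j$ over it, so that $rw/b\le v\le rw$. Split the quantum into a \emph{light piece} of mass $w^-$ and price $r/b$, and a \emph{heavy piece} of mass $w^+$ and price $r$. The nonnegative masses are determined by
\[w^-+w^+=w,\qquad(r/b)w^-+rw^+=v.\]
Let $\nu_j^-$ and $\nu_j^+$ be the measures that place the masses of the light and heavy pieces of job $j$ at their prices. Let $\nu_j=\nu_j^-+\nu_j^+$. Its total mass is $U_j(0)\le b$, and its first moment is $\int T_j$. Hence
\begin{equation}\label{eq:diag}
\|\nu_j\|^2\le b\int T_j .
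\end{equation}
The pieces give a lower bound on the optimum, even though the optimum may preempt inside a quantum.

\begin{claim}\label{clm:relax}
$\ip{\nu_j}{\nu_k}\le b\,\ip{T_j}{T_k}$.
\end{claim}

\begin{proof}
We first show that $I_{T_j}(x)+sU_j(x)\ge V_{\nu_j}(s)$ for all $x$ and $s$, by comparing the contributions of each quantum. A quantum contributes $w^-\min(r/b,s)+w^+\min(r,s)$ to the right side, which is at most $\min(v,sw)$. To the left side it contributes $v$ if it ends by age $x$, and $sw$ if it starts after age $x$.

For the quantum containing $x$, let $w'$ be the $U_j$-mass of the prefix before $x$, and let $v'$ be the integral of $T_j$ over this prefix. The contribution to the left side is $v'+s(w-w')$. By \eqref{eq:prefix} and $U_j/b\le T_j\le U_j$,
\[v'\ge rw'/b\qquad\text{and}\qquad v-v'\le r(w-w').\]
So the contribution is at least $sw$ when $s\le r/b$, and at least $v$ when $s\ge r$. For $r/b\le s\le r$, both contributions are affine in $s$, so the inequality holds there too.

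Write $\mu_j=\mu_{T_j}$. Since $U_j\le bT_j$, Lemma~\ref{lem:basic}(c) now gives $V_{\nu_j}(s)\le V_{\mu_j}(bs)$. Applying this to $j$ and then to $k$,
\[\ip{\nu_j}{\nu_k}\le\iint\min(r,bs)\,d\mu_j(r)\,d\nu_k(s)=b\int V_{\nu_k}(r/b)\,d\mu_j(r)\le b\,\ip{\mu_j}{\mu_k}.\qedhere\]
\end{proof}

Next we bound the cost of the policy. When a quantum of job $j$ is run, job $k$ is unfinished with probability at most the total $U_k$-mass of its later quanta. So the expected delay of $j$ and $k$ is at most a sum over pairs of pieces, one from each job. Each pair contributes the product of its two masses times its \emph{charge}, which is the expected price of the piece whose quantum runs first.

\begin{claim}\label{clm:charge}
Two pieces of the same kind, with prices $s$ and $s'$, have charge at most $\kappa_0\min(s,s')$. A light piece of price $s$ and a heavy piece of price $s'$ have charge at most $\kappa_1\min(s,s')+\kappa_2\min(bs,s')$. Here
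\[(\kappa_0,\kappa_1,\kappa_2)=\Big(1,\ \sqrt b,\ 1-\tfrac1{\sqrt b}\Big)\text{ for }\rg,\qquad(\kappa_0,\kappa_1,\kappa_2)=\Big(1+\tfrac{b-1}8,\ 1+\tfrac{b^2-1}4,\ 0\Big)\text{ for }\sg .\]
\end{claim}

\begin{proof}
Under $\rg$, pieces of the same kind run in order of price. If the light piece runs before the heavy one, then $bs\le s'$ and the charge is $s=\min(s,s')$. Otherwise $s'\le bs$, so $s'\le b\min(s,s')$. The charge is then
\[s'=\frac{s'}{\sqrt b}+\kappa_2s'\le\sqrt b\min(s,s')+\kappa_2\min(bs,s').\]

Under $\sg$, write $s'=b^ys$ and use \eqref{eq:order}. For pieces of the same kind we may assume $y\ge0$. The charge is $s$ if $y\ge1$. Otherwise it is
\[s\big(1+\tfrac{1-y}2(b^y-1)\big)\le s\big(1+\tfrac{y(1-y)}2(b-1)\big)\le\kappa_0s,\]
by convexity of $b^y$.

For a light and a heavy piece, the quanta have prices $bs$ and $s'$. So the heavy piece runs first with probability $1-y/2$, clipped to $[0,1]$. The charge is $\min(s,s')$ unless $0<y<2$. In that case it is
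\[s\big(1+(1-\tfrac y2)(b^y-1)\big)\le s\big(1+(1-\tfrac y2)\tfrac y2(b^2-1)\big)\le\kappa_1s.\qedhere\]
\end{proof}

Let $\tilde\nu_j^-$ be $\nu_j^-$ with all prices multiplied by $b$. By Claim~\ref{clm:charge}, the expected delay of $j$ and $k$ is at most
\[B_{jk}=\kappa_0\big(\ip{\nu_j^-}{\nu_k^-}+\ip{\nu_j^+}{\nu_k^+}\big)+\kappa_1\big(\ip{\nu_j^-}{\nu_k^+}+\ip{\nu_j^+}{\nu_k^-}\big)+\kappa_2\big(\ip{\tilde\nu_j^-}{\nu_k^+}+\ip{\nu_j^+}{\tilde\nu_k^-}\big).\]
We omit the subscript to denote a sum over all jobs. Put $X=\frac12(\|\nu^-\|^2+\|\nu^+\|^2)$ and $Y=\ip{\nu^-}{\nu^+}$. Since $\|\tilde\nu^-\|=\sqrt b\,\|\nu^-\|$, Cauchy--Schwarz gives $Y\le X$ and $\ip{\tilde\nu^-}{\nu^+}\le\sqrt b\,X$.

For both policies, $\kappa_0+\sqrt b\,\kappa_2\le\kappa_1$, and $\kappa$ is the average of these two numbers. Therefore
\[\frac12\sum_{j,k}B_{jk}\le(\kappa_0+\sqrt b\,\kappa_2)X+\kappa_1Y\le\kappa(X+Y)=\frac\kappa2\|\nu\|^2 .\]
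Since $B_{jj}\ge\|\nu_j\|^2$, removing the diagonal leaves
\[\sum_{j<k}B_{jk}\le\kappa\sum_{j<k}\ip{\nu_j}{\nu_k}+\frac{\kappa-1}2\sum_j\|\nu_j\|^2 .\]
By \eqref{eq:delay}, \eqref{eq:diag}, and Claim~\ref{clm:relax}, we conclude that
\[\alg(T)\le\Big(1+\frac{(\kappa-1)b}2\Big)\sum_j\int T_j+\kappa b\sum_{j<k}\ip{T_j}{T_k}\le\kappa b\cdot\opt(T).\qedhere\]
\end{proof}

\section{Calibrated Gittins is Optimally Robust}\label{sec:main}

This section proves the main theorem. It suffices to obtain ratio $\rho(\alpha)+O(\delta)$ for $0<\delta\le1$ and then rescale $\delta$. All $O(\cdot)$ constants in this section are absolute.

\thmmain*

\subsection{Definition of the Calibrated Gittins Algorithm}

Let $A=\lceil3/\delta\rceil$ and $L=\lceil\exp(A^6/\delta)\rceil$. By Lemma~\ref{lem:rho}, $\rho(A)\ge2-\delta$.

The policy draws $\theta$ uniformly from $[0,1)$, and independently draws a uniformly random order $\sigma$ of the jobs. It has one \emph{phase} for each $i\in\mathbb Z$, with \emph{floor} $f=L^{i+\theta}$ and \emph{cap} $c=Lf$. All unfinished jobs have age $f$ when the phase begins and age $c$ when it ends.

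\paragraph{Classes.} Fix a phase, and give job $j$ the weight $s_j=A\hat S_j(f/A)$. Define its normalized prediction and a rounding of it by
\[\hat T_j(x)=\min\big(\hat S_j(x)/s_j,\,1\big)\cdot\one_{\{x<c\}},\qquad R_j(x)=\frac1L\Big\lceil L\,\hat T_j\big(f\lfloor x/f\rfloor\big)\Big\rceil .\]
If $s_j=0$, take $\hat T_j=0$. Jobs with the same $R_j$ form a \emph{class}, so there are at most $(L+1)^L$ classes. If we extend probability tails by $1$ to negative arguments, then
\begin{equation}\label{eq:round}
\hat T_j(x)\le R_j(x)\le\hat T_j(x-f)+1/L .
\end{equation}

\paragraph{Templates.} A \emph{template} is a list of distinct pairs (class, age), with ages in $\{f,2f,\dots,Lf\}$, that includes age $c$ for every class. It defines a plan: for each pair in turn, run the jobs of that class up to that age, one at a time in the order $\sigma$. The number of templates is at most a constant $\Lambda$ that depends only on $L$. Let $m=(2\Lambda L)^2$, and define the truncated sizes
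\[Z_j=\min(P_j,c)\cdot\one_{\{P_j>f\}} .\]

\begin{algorithm}[Calibrated Gittins ($\cg$)]
Run the phases in increasing order. If a phase starts with only one unfinished job, run it up to age $c$. If it starts with at least two, do the following.
\begin{enumerate}
\item Draw $m$ pairs of distinct unfinished jobs, independently and uniformly. Run each sampled job until it has age $c$ or completes, which reveals its $Z_j$.
\item Choose the template whose plan $\pi$ minimizes the sum of $d_\pi(Z_j,Z_k)$ over the sampled pairs.
\item Execute $\pi$, skipping work that has already been done.
\end{enumerate}
\end{algorithm}

There are infinitely many phases near time $0$, so the policy uses arbitrarily fine preemption, as Round Robin does. It is well defined, because each phase depends only on $\theta$, $\sigma$, the jobs still unfinished, and fresh randomness. The phases with cap at most $c$ take total time at most $nc$.

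\subsection{Analysis: Proof of Theorem~\ref{thm:main}}

Let $N(x)$ be the number of jobs with $P_j>x$. For a given phase, let $\mathcal P$ be the set of pairs with $f<\min(P_j,P_k)\le c$. These are the pairs whose first completion occurs in the phase.

Let $Q$ be the total delay of the pairs in $\mathcal P$ under $\cg$. Let $Q^*$ be their total delay under a fixed Gittins plan $\pi^*$ for the true tails. For the plan $\pi$ of a template, let $W(\pi)=\sum_{j<k}d_\pi(Z_j,Z_k)$. We collect the errors at the two ends of the phase in
\[F=f\,N(f/A^2)^2+c\,N(c/A^2)^2 .\]

The first lemma says that the policy does about as well as the best template. The second says that the best template is good. In both, $\theta$ is fixed.

\begin{lemma}\label{lem:select}
$\E Q\le(1+\delta)\,\E\min_\pi W(\pi)+4mc\,\E N(f)+O(\E F)$.
\end{lemma}

\begin{lemma}\label{lem:template}
If the instance is $\alpha$-close, then
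\[\E\min_\pi W(\pi)\le(\rho(\alpha)+\delta)\Big(\E Q^*+\sum_j\int_f^cS_j\Big)+O(A^4\,\E F).\]
For arbitrary predictions, the same bound holds with $2$ in place of $\rho(\alpha)+\delta$.
\end{lemma}

We assemble the theorem before proving the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every pair of jobs with positive sizes belongs to $\mathcal P$ in exactly one phase, and all other pairs have delay $0$. So $\cg=M+\E\sum Q$, where the sum is over phases. In the same way, $\sum(\E Q^*+\sum_j\int_f^cS_j)=(\opt-M)+M=\opt$.

The floors below $P_j$ sum to at most $2P_j$. Hence $\sum cN(f)\le2L\sum_jP_j$, and the sampling terms in Lemma~\ref{lem:select} total at most $8mL\cdot M$.

The random shift makes the remaining errors small. For fixed sizes,
\[\E_\theta\sum F=\frac2{\ln L}\int_0^\infty N(x/A^2)^2dx=\frac{2A^2}{\ln L}\sum_{j,k}\min(P_j,P_k).\]
By Lemma~\ref{lem:basic}, the last sum has expectation at most $2\opt$. Since $\ln L\ge A^6/\delta$, we get $A^4\,\E\sum F\le4\delta\cdot\opt$. Summing the two lemmas over all phases now gives
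\[\cg\le(\rho(\alpha)+O(\delta))\cdot\opt+(1+8mL)\cdot M .\]
For arbitrary predictions the same argument applies with $2$ in place of $\rho(\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Condition on the sizes and on $\sigma$. We may assume $N(f)\ge2$. Let $\pi$ be the chosen plan.

At most $2mN(f)$ pairs in $\mathcal P$ contain a sampled job, and each has delay at most $2c$. For any other pair in $\mathcal P$, let $d=d_\pi(Z_j,Z_k)$. We claim that its actual delay is at most
\begin{equation}\label{eq:actual}
(1+\delta)d+f+c\cdot\one_{\{\min(P_j,P_k)>\delta c\}}.
\end{equation}
Say that $k$ is the job that $\pi$ takes to its truncated size first.
\begin{itemize}
\item If $P_k\le c$, then $k$ really completes in that instruction. Job $j$ then has either the age prescribed by $\pi$ or age $f$, so the delay is at most $d+f$.
\item If $P_k>c$, then $d\ge c$ and $P_j\le c$. The delay is at most $c+P_j\le d+P_j$. Moreover, $P_j\le\delta d$ unless $P_j>\delta c$.
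\end{itemize}
This proves \eqref{eq:actual}. Since $\delta\ge1/A^2$, its last two terms sum to at most $F$ over all pairs.

For each template, the sample mean is an unbiased estimate of $W/\binom{N(f)}2$. It averages $m$ independent values in $[0,2c]$, so its standard deviation is at most $c/\sqrt m$. The largest error over all templates therefore has expectation at most $\Lambda c/\sqrt m=f/2$. So the expected value of $W$ for the chosen template is at most $\min W+f\binom{N(f)}2\le\min W+F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Consider first the template that takes all classes to age $f$, then all classes to age $2f$, and so on. For two jobs of size greater than $f$, it has $d_\pi(Z_j,Z_k)\le2\min(Z_j,Z_k)+f$. Hence $W(\pi)\le2Q^*+F$. This proves the statement for arbitrary predictions. It also settles the case $\alpha>A$, since then $\rho(\alpha)+\delta\ge2$.

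From now on let $\alpha\le A$. Closeness gives $S_j(f)\le s_j\le A^2S_j(f/A^2)$. Jobs with $s_j=0$ have $Z_j=0$, and we ignore them. With $s=\sum_js_j$, Jensen's inequality gives
\begin{equation}\label{eq:weights}
fs^2\le A^4\,\E F .
\end{equation}
We will build an $\alpha$-ensemble from the phase, turn its class averages into a template, and compare the ensemble with $\pi^*$.

\paragraph{Step 1: The ensemble.} Define
\[T_j(x)=\min\big(S_j(x)/s_j,\,1\big)\cdot\one_{\{x<c\}},\qquad T_j'(x)=\max\big(T_j(x),\,R_j(\alpha x)/\alpha\big).\]
Capping two $\alpha$-close tails at the same height, cutting them off at the same age, and dividing them by the same constant all preserve closeness. So $T_j$ is $\alpha$-close to $\hat T_j$.

Since $\hat T_j\le R_j$, it follows that $T_j'$ is $\alpha$-close to $R_j$. Thus the probability tails $T_j'$, with weights $s_j$ and the policy's classes, form an $\alpha$-ensemble. By the definition of $\rho$,
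\begin{equation}\label{eq:userho}
\Phi(\bar T')\le\rho(\alpha)\,\Phi(T').
\end{equation}

For $x\ge f$, \eqref{eq:round} and closeness give
\[\frac{R_j(\alpha x)}\alpha\le\frac{\hat T_j(\alpha(x-f))}\alpha+\frac1L\le T_j(x-f)+\frac1L .\]
Hence $T_j'(x)\le T_j(x-f)+1/L$ for $x\ge f$.

To schedule the pair $(T_j',T_k')$, run both jobs to age $f$, and then follow an optimal plan for $(T_j,T_k)$ with all ages shifted by $f$. Extend that plan to age $c$ for both jobs before shifting it. The first part costs at most $2f$. The second part has length $2c$, and along it the product of the two tails exceeds the original product by at most $2/L$. Therefore $\ip{T_j'}{T_k'}\le\ip{T_j}{T_k}+6f$, and
\begin{equation}\label{eq:continuity}
\Phi(T')\le\Phi(T)+6fs^2 .
\end{equation}

\paragraph{Step 2: The template.} List the quanta of the class averages $\bar T'$ in Gittins order. Let $\pi^\circ$ be the plan that runs each listed quantum for all jobs of its class, in the order $\sigma$.

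Averaged over $\sigma$, the expected delay of two distinct jobs with tails $X$ and $Y$ is a nonnegative, monotone, bilinear function $B(X,Y)$. The function $B$ depends only on the classes of the two jobs. If both jobs have their class averages as tails, then $\pi^\circ$ restricts to a Gittins plan for them. This holds for every $\sigma$, and also when the two classes are the same.

Since $S_j(f)\le s_j$, the tail of $Z_j$ is at most $s_jT_j\le s_jT_j'$. By monotonicity and bilinearity,
\[\E\sum_{j<k}d_{\pi^\circ}(Z_j,Z_k)\le\frac12\sum_{j,k}s_js_kB(T_j',T_k')=\frac12\sum_{j,k}s_js_kB(\bar T_j',\bar T_k')=\frac12\Phi(\bar T').\]

Round all ages in the list up to multiples of $f$, delete repeated pairs, and append the pair with age $c$ for each class that lacks it. The result is a template that does not depend on $\sigma$ or on the realized sizes.

Rounding raises each delay by at most $f$. Indeed, the job that finished first under $\pi^\circ$ finishes no later in the list, and the other job has then received at most $f$ more service. The delay remains $0$ unless both $Z_j$ and $Z_k$ are positive, which has probability at most $s_js_k$. With \eqref{eq:userho}, \eqref{eq:continuity}, and $\rho\le2$, we obtain
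\begin{equation}\label{eq:templatebound}
\E\min_\pi W(\pi)\le\rho(\alpha)\cdot\tfrac12\Phi(T)+7fs^2 .
\end{equation}

\paragraph{Step 3: Comparison with the optimum.} We have $\Phi(T)=\sum_{j,k}\ip{s_jT_j}{s_kT_k}$. The tail $s_jT_j$ is at most $s_j$ everywhere, and it agrees with the tail of $Z_j$ on $[f,\infty)$. For $j=k$, Lemma~\ref{lem:basic}(b) gives
\[\ip{s_jT_j}{s_jT_j}\le2fs_j^2+2\int_f^cS_j .\]
For $j\ne k$, run both jobs to age $f$ and then follow $\pi^*$, skipping work already done. The tails of $Z_j$ and $Z_k$ are constant on $[0,f]$, so this plan shows that
\[\ip{s_jT_j}{s_kT_k}\le2fs_js_k+\E\,d_{\pi^*}(Z_j,Z_k).\]

For pairs in $\mathcal P$, the delay $d_{\pi^*}(Z_j,Z_k)$ is at most $d_{\pi^*}(P_j,P_k)$. It is at most $2c$ if both sizes exceed $c$, and it is $0$ for all other pairs. Summing,
\[\tfrac12\Phi(T)\le\E Q^*+\sum_j\int_f^cS_j+fs^2+c\,\E[N(c)^2].\]
Substituting this into \eqref{eq:templatebound} and using \eqref{eq:weights} proves the lemma.
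\end{proof}

\section{Conclusion}

We lowered the $\alpha^6$ guarantee of \cite{MNPZ}, determined the ratio of Robust Gittins to first order, and gave a simple policy that does better. We also answered their question about unknown error. A policy must know $\alpha$ to be nearly optimal on every instance with small error. Up to a constant multiple of the makespan, however, one policy comes arbitrarily close to the best possible ratio for all $\alpha$ without knowing it. Several questions remain.
\begin{itemize}
\item What is the first-order behavior of $\rho$ at $\alpha=1$? Our bounds on the coefficient are $7/2$ and $33/8$.
\item When $\alpha$ is known, can the ratio $\rho(\alpha)$ be attained with no additive term?
\item Can $C_\delta$ be made polynomial in $1/\delta$? The policy $\cg$ enumerates all templates, and we have made no attempt to reduce their number.
\item What happens when jobs arrive over time? Our proofs use the fact that all jobs are present at time $0$.
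\end{itemize}

\end{document}
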